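# Bounding Causes of Effects with Arbitrary Mediators

Claude

*Autonomous unpublished manuscript*

## Abstract

An exposed case shows a positive outcome, and we ask whether the exposure was responsible. Experiments generally give only bounds on this probability of causation, PC. Dawid, Humphreys and Musio found the most extreme bounds that a chain of binary mediators can produce. We solve this problem for variables with any number of values, in every unconfounded causal diagram. There are three types of diagram: the first permits neither "hoop" nor "smoking gun" evidence, the second permits only the former, and the third permits both. For each type we find the exact set of intervals that can arise as sharp bounds on PC. Two random steps suffice for each extreme bound separately, but chains of bounded length cannot produce all the intervals. For unobserved mediators we prove an inequality, with best possible constant, between the two bounds and the length of the chain. It determines the length needed for a given interval up to absolute constants.

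## 1 Introduction

Knowing how often a treatment works does not tell us whether it worked in a given case.

Suppose a training course raises the chance of finding a job from 0.4 to 0.6, and that Bea took the course and found a job. The probability that she owes the job to the course lies between 1/3 and 1 (Tian and Pearl 2000). To narrow this range we might study the steps between training and employment, and check which of them Bea went through. In the terms of Van Evera (1997), we would hope for a smoking gun, which establishes the causal claim, or a failed hoop test, which refutes it.

Dawid, Humphreys and Musio (2024), henceforth DHM, determined how much such a study could achieve when the steps form a chain of binary variables. Their Theorem 5 (in the arXiv numbering) gives the largest and smallest upper and lower bounds over all such chains. In our example the lower bound can never exceed 0.6, and it stays at 1/3 unless a mediator is observed. This extends the analysis of one mediator by Dawid, Murtas and Musio (2016).

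Later work treats richer settings. Mueller, Li and Pearl (2022) and Shu, Lei and Li (2026) derive bounds using covariates and mediators. Demuru, Musio and Dawid (2026) obtain sharp bounds for a general outcome and one binary mediator. Zhou and Sun (2026) obtain sharp bounds in any finite unconfounded model when every variable is observed for the case. These papers bound PC for a given process. The question of DHM is which bounds a process could possibly deliver.

We answer that question without assuming that the variables are binary or that they form a chain. The ceiling of 0.6 turns out to depend on the shape of the diagram alone. It holds exactly when the parents of each variable intercept all directed paths from exposure to outcome. In all other diagrams the lower bound can reach 1.

We also determine which lower and upper bounds can occur together. For Bea, a chain of unobserved mediators can yield the interval $[0.599,1]$, but it needs at least 96 steps, and 388 are enough. No chain yields $[0.6,1]$.

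### 1.1 Plan of paper

Section 2 describes the model and the three types of diagram. Section 3 studies one value that always lies between the bounds. Section 4 gives the main results: the extreme bounds (Theorem 1), the attainable intervals (Theorem 2), and the length of chain required (Theorem 3). Section 5 compares them with earlier bounds, and §6 concludes. The three theorems are proved in the appendices.

## 2 Preliminaries

### 2.1 Processes and potential outcomes

A *diagram* is a directed acyclic graph on variables $V_0=X,V_1,\dots,V_n=Y$, with $n\ge2$, listed in causal order. The exposure $X$ has no parents, and every variable has a directed path to the outcome $Y$. Both $X$ and $Y$ are binary. A *chain* of length $n$ is the diagram $X=M_0\to M_1\to\dots\to M_n=Y$.

A *process* gives each intermediate variable a finite set of states. For each $i\geq1$ it specifies the distribution $K_i(s,\cdot)$ of $V_i$ when its parents $\mathrm{pa}(i)$ are set to $s$.

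A *model* for the process consists of random functions $F_1,\dots,F_n$ with $F_i(s)\sim K_i(s,\cdot)$. As in DHM, absence of confounding means that $X,F_1,\dots,F_n$ are mutually independent. Dependence among the values of a single $F_i$ is unrestricted. *World $x$* is defined by
$$V_0^x=x,\qquad V_i^x=F_i\big(V^x_{\mathrm{pa}(i)}\big),\qquad Y_x=V_n^x .$$

Throughout we fix $a,b\in(0,1)$ and consider processes with
$$\Pr(Y_0=1)=a,\qquad \Pr(Y_1=1)=b.$$
We write $\kappa=1-a$. In the notation of DHM, $\tau=b-a$, $\rho=a+b-1$ and $\kappa=(1+\tau-\rho)/2$. We allow $\tau$ to have either sign.

### 2.2 Evidence and bounds

A *record* is a possible value $v$ of $V^1$ with $v_n=1$. *Evidence* is a nonempty set $E$ of records, such as those agreeing with the values observed for the case. The probability of causation is
$$\mathrm{PC}=\Pr(Y_0=0\mid V^1\in E).$$
Its minimum and maximum over all models for the process are the sharp bounds $\mathrm{LB}$ and $\mathrm{UB}$.

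*No evidence* means that $E$ contains all records, so that we know only $X=Y=1$. Then PC obeys the simple bounds
$$s\mathrm{LB}=\max\{0,1-a/b\}\ \le\ \mathrm{PC}\ \le\ \min\{1,\kappa/b\}=s\mathrm{UB}.$$

A record is *positive* if $\Pr(Y_1=1\mid V^1_1=v_1,\dots,V^1_i=v_i)\ge b$ for every $i$. Evidence is positive if all its records are. This includes the positive evidence of DHM, namely all mediators equal to 1 in a binary chain with positive effects.

### 2.3 Three types of diagram

Call $V_i$, $i\ge1$, *guarded* if every directed path from $X$ to $Y$ contains a parent of $V_i$. A diagram is of

- **type A** if $X$ is a parent of every other variable;
- **type B** if every $V_i$ is guarded and $X$ is not a parent of $Y$;
- **type C** if some $V_i$ is not guarded.

Each diagram has exactly one type. Indeed, when $X\to Y$ is an arrow, $V_i$ is guarded only if $X$ is one of its parents.

Partial mediation through one mediator is of type A. Chains are of type B. Any diagram with a pre-exposure covariate is of type C. So is $X\to M_1\to M_2\to Y$ with an added arrow $X\to Y$, since $M_2$ is not guarded.

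## 3 Bounds from mediation

Let $\mathrm{PC}^\circ$ be the value of PC in the model where all the responses $F_i(s)$ are independent. This model is used as a benchmark by Haugh and Singal (2023), and is studied by Beckers (2025). We use it only because it is always available. The *relative interior* of $[L,U]$ is $(L,U)$ if $L<U$, and $\{L\}$ if $L=U$.

**Lemma 1.** *The possible values of PC fill $[\mathrm{LB},\mathrm{UB}]$, and $\mathrm{PC}^\circ$ lies in the relative interior of this interval. With no evidence and fixed sets of states, both bounds are continuous in the $K_i$.*

**Proof.** The law of each $F_i$ ranges over a polytope. Since $\Pr(V^1\in E)$ is determined by the process, PC is affine in each of these laws. Its range is therefore a closed interval.

The product law of $F_i$ gives positive probability to every function that any admissible law does. It thus lies in the relative interior of its polytope. If PC has a maximum or minimum at the product laws, it is constant as the law of $F_1$ varies. For each such law it is then constant as the law of $F_2$ varies, and so on. Hence $\mathrm{LB}=\mathrm{UB}$.

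For continuity, take a model for $K$ and modify each $F_i(s)$ by a maximal coupling, using independent randomness, so that it has law $K_i'(s,\cdot)$. This gives a model for $K'$. The probability that anything changes is at most the sum of the total variation distances. ∎

**Proposition 1.** *In type A, $\mathrm{PC}^\circ=\kappa$. In type B, $\mathrm{PC}^\circ\le\kappa$, and positive evidence gives $\mathrm{PC}^\circ\ge s\mathrm{LB}$.*

**Proof.** By averaging, it suffices to condition on a single record $v$. This fixes $F_i(v_{\mathrm{pa}(i)})$ for each $i$ and leaves all other responses with their original independent laws.

Let $W$ be a fresh run of the process with $W_0=0$. Let $T$ be the first $i\ge1$ with $W_{\mathrm{pa}(i)}=v_{\mathrm{pa}(i)}$, or $\infty$ if there is none. We may construct world 0 so that it agrees with $W$ at all indices below $T$.

Suppose $T<\infty$, and put $S=\mathrm{pa}(T)$. Let $R$ be the set of variables having a directed path to $Y$ that contains no member of $S$. Then $Y\in R$, and $X\notin R$ because $V_T$ is guarded. Every parent of a member of $R$ lies in $R\cup S$. So $Y$ is determined by the values on $S$ and the response functions of $R$. The two worlds agree on $S$, whence $Y_0=Y_1=1$. It follows that
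$$\mathrm{PC}^\circ=\Pr(T=\infty,\ W_n=0)\le\kappa .$$
In type A we always have $T=\infty$, which gives equality.

Now let $v$ be positive, and again suppose $T<\infty$. The earliest member of $R$ has all its parents in $S$. By minimality of $T$, its index is at least $T$. The conditional probability of the outcome, given the variables before $T$, therefore depends only on the values on $S$. It is the same for $W$ as for $v$, so it is at least $b$. Thus
$$a=\Pr(W_n=1)\ge b\Pr(T<\infty)+\Pr(T=\infty,\ W_n=1)\ge b\,(1-\mathrm{PC}^\circ).\qquad∎$$

## 4 Implications

### 4.1 Largest and smallest upper and lower bounds

**Theorem 1.** *Fix any diagram and any $a,b\in(0,1)$. Over all processes on that diagram, and all evidence of the stated kind, the extreme sharp bounds are those of Table 1. Each is attained by a process in which at most two of $V_1,\dots,V_n$ are not deterministic functions of their parents.*

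| Bound | Type | No evidence | Positive evidence | Any evidence |
|---|---|---|---|---|
| Largest upper | A, B, C | $s\mathrm{UB}$ | $1$ | $1$ |
| Largest lower | A, B | $\kappa$ | $\kappa$ | $\kappa$ |
| Largest lower | C | $s\mathrm{UB}$ | $1$ | $1$ |
| Smallest upper | A | $\kappa$ | $\kappa$ | $\kappa$ |
| Smallest upper | B | $s\mathrm{LB}$ | $s\mathrm{LB}$ | $0$ |
| Smallest upper | C | $s\mathrm{LB}$ | $0$ | $0$ |
| Smallest lower | A, B, C | $s\mathrm{LB}$ | $0$ | $0$ |

*Table 1: Extreme bounds on PC, where $\kappa=\Pr(Y_0=0)$.*

**Proof.** See Appendix A. ∎

Thus PC can be identified at 0 exactly in types B and C, and at 1 exactly in type C.

The table also holds for continuous variables. Allow standard Borel state spaces, measurable structural equations with independent noise, and evidence of positive probability, and read LB and UB as an infimum and a supremum. Divide the parent configurations of each variable into finitely many cells, and use independent noise in different cells. Refine the partitions so that they eventually separate any two points. The chance that the two worlds use distinct configurations in the same cell tends to zero. Their joint law therefore converges in total variation to the law used in Proposition 1, and $\mathrm{LB}\le\mathrm{PC}^\circ\le\mathrm{UB}$ still holds.

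### 4.2 Attainable intervals

For a given type and column of Table 1, put
$$I=[\text{smallest lower},\ \text{largest upper}],\qquad J=[\text{smallest upper},\ \text{largest lower}].$$

**Theorem 2.** *An interval $[L,U]$ is the sharp interval for some process on some diagram of the given type, with evidence of the given kind, if and only if it is contained in $I$ and its relative interior meets $J$. In type B, chains give all these intervals. Length 3 suffices for positive evidence, and length 4 for any evidence.*

**Proof.** See Appendix C. ∎

For example, the intervals produced by chains of unobserved mediators are exactly
$$\{[L,U]:\ s\mathrm{LB}\le L\le U\le s\mathrm{UB},\ L<\kappa\}\ \cup\ \{[\kappa,\kappa]\}.$$
At the ceiling $L=\kappa$ the interval must collapse to a point. Just below the ceiling, the upper bound can be as large as $s\mathrm{UB}$.

### 4.3 How many mediators are needed

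That last possibility requires long chains.

**Theorem 3.** *Fix $a,b\in(0,1)$, and consider chains with no evidence.*

*(i) Every chain of length $n$ satisfies*
$$\mathrm{LB}\ \le\ \kappa-\frac{b\,(\mathrm{UB}-\kappa)^2}{n}. \tag{1}$$

*(ii) Let $s\mathrm{LB}\le L\le U\le s\mathrm{UB}$. If $U\le\kappa$, then $[L,U]$ arises from one mediator with three states. If $L<\kappa<U$, the least length $N$ of a chain giving $[L,U]$ satisfies*
$$D\le N\le 4D+4,\qquad D=\frac{b\,(U-\kappa)^2}{\kappa-L}.$$

*(iii) For $n\ge5$, the supremum of $b(\mathrm{UB}-\kappa)^2/(\kappa-\mathrm{LB})$ over chains of length $n$ with $\mathrm{LB}<\kappa$ lies in $[n-4,n]$.*

**Proof.** See Appendix B. ∎

By (iii), there is no pair $(a,b)$ for which the coefficient of $1/n$ in (1) can be increased by a constant factor. By (ii), the best lower bound compatible with a fixed upper bound $U>\kappa$ approaches $\kappa$ at the exact rate $1/n$.

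## 5 Comparisons with other bounds

**Binary chains.** Take $\tau>0$. The largest lower bound $\kappa$ found by DHM holds for all chains, as does their smallest upper bound $s\mathrm{LB}$ under positive evidence. Four entries of their table are special to binary mediators:

- With no evidence, the largest lower bound rises from $s\mathrm{LB}$ to $\kappa$.
- With positive evidence, the smallest lower bound falls from $s\mathrm{LB}$ to 0.
- With positive evidence, the largest upper bound rises from $\min\{1,1-\rho\}$ to 1.
- With a record that is not positive, the largest lower bound rises from 0 to $\kappa$ (see Appendix C).

**Partial mediation.** Demuru, Musio and Dawid (2026) show that a binary partial mediator can improve both simple bounds. Theorem 1 gives the limit of such improvements for a mediator with any number of states. Each bound can move as far as $\kappa$, and neither can pass it, whatever is observed.

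**Covariates.** The power of covariates to identify PC is known from Dawid (2011) and DHM, and our constructions for type C use their idea. Theorem 1 shows that any unguarded variable can play the part of a covariate, even if it is a descendant of the exposure.

## 6 Conclusion

The results can guide a study before any intermediate variable is measured.

1. The diagram alone tells us whether a smoking gun or a decisive hoop test is possible.
2. If all variables are guarded, no measurement can raise the lower bound above $\Pr(Y_0=0)$. When that probability is below one half, the bounds can never show causation to be more likely than not.
3. Each extreme bound can be reached in two random steps. With unobserved mediators in a chain, a lower bound near the ceiling and an upper bound well above it require many steps.

We have not determined the exact value of $N$ in Theorem 3, or the full set of intervals for each individual diagram.

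## Appendix A: Proof of Theorem 1

The simple bounds, Lemma 1 and Proposition 1 show that no bound is more extreme than stated. It remains to attain the entries.

In a chain, the *risk* of a state $s$ of $M_t$ is $r_t(s)=\Pr(Y=1\mid M_t\leftarrow s)$. A chain is *separated* if no state of a mediator can be reached in both worlds.

### A.1 Chains with one mediator

**Construction 1.** Let $[L,U]\subseteq[0,1]$ have $\kappa$ in its relative interior. In world 1, let $M$ take three states of risks $1,1,0$, with probabilities $\eta,\ b-\eta,\ 1-b$. In world 0, let it take two other states of risks $1-L$ and $1-U$, with probabilities
$$\frac{U-\kappa}{U-L}\quad\text{and}\quad\frac{\kappa-L}{U-L}.$$
If $L=U$, use a single state of risk $a$ in world 0. Choose $\eta>0$ smaller than $b$ and than each probability in world 0.

Observe the state of probability $\eta$. This evidence is positive, and carries no information about the response function of $Y$. So PC is one minus the conditional mean risk in world 0. As $\eta$ is small, the conditional law on the states of world 0 is arbitrary. The sharp interval is therefore $[L,U]$.

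Construction 1 is separated, and gives $[\kappa,\kappa]$ and $[0,1]$ with positive evidence. Its version with $L=U$ also gives $[\kappa,\kappa]$ with no evidence. The separated chain with $M=X$ gives $[s\mathrm{LB},s\mathrm{UB}]$ with no evidence. These cover the entries for type A.

Type B needs two further chains.

- Let world 1 always take a state $g$ of risk $b$. If $a\le b$, let world 0 take $g$ with probability $a/b$, and otherwise a state of risk 0. If $a>b$, let it take $g$ with probability $(1-a)/(1-b)$, and otherwise a state of risk 1. The only record is positive, and $\mathrm{PC}=s\mathrm{LB}$.
- Let world 0 always take a state $g$ of risk $a$. Let world 1 take $g$ with small probability, and otherwise states of risk 0 or 1, with overall mean $b$. Observing $g$ gives $\mathrm{PC}=0$.

### A.2 Transfer to a given diagram

Variables not mentioned below are constant.

In type A, let $V_{n-1}$ play the part of $M$. The chains used are separated, so the additional argument $X$ of $F_n$ does not change the set of models.

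In type B, take a directed path from $X$ to $Y$. Let its first intermediate variable be $M$, and let its later intermediate variables copy $M$. As $X$ is not a parent of $Y$, the configuration of the parents of $Y$ is a one-to-one function of $M$. The models are thus those of the chain.

In type C, take an unguarded variable $C$ and a directed path $\gamma$ from $X$ to $Y$ containing no parent of $C$. Then $C$ is not on $\gamma$. Follow a directed path from $C$ towards $Y$ until it first meets $\gamma$, at $Z$. Copy $X$ along $\gamma$, and $C$ along the second path, until just before $Z$. The parents of $C$ are constant, so $C$ is the same in both worlds.

Let $C=(C_0,C_1)$ be a pair of binary variables with means $a,b$. Set $Z=C_X$, and copy $Z$ along $\gamma$ to $Y$. Then $(Y_0,Y_1)=C$. The law of $C$ can be chosen to identify PC at any point of $[s\mathrm{LB},s\mathrm{UB}]$. If $C_0$ and $C_1$ are independent, observing $C=(0,1)$ or $C=(1,1)$ is positive evidence, and identifies PC at 1 or 0 respectively. ∎

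## Appendix B: Proof of Theorem 3

With no evidence,
$$\Gamma:=b\,(\mathrm{PC}-\kappa)=ab-\Pr(Y_0=Y_1=1)=-\operatorname{Cov}(Y_0,Y_1).$$
Write the range of $\Gamma$ as $[-\varepsilon,c]$, so that $\varepsilon=b(\kappa-\mathrm{LB})$ and $c=b(\mathrm{UB}-\kappa)$. The simple bounds correspond to
$$\varepsilon^*=\min\{a,b\}-ab,\qquad c^*=\min\{ab,(1-a)(1-b)\}.$$

### B.1 The inequality

We must show that $c^2\le n\varepsilon$. Let $\Delta_j=r_j(M_j)-r_{j-1}(M_{j-1})$. For states $s,s'$ of $M_t$ and $j>t$, define
$$v_j(s)=\mathrm E(\Delta_j^2\mid M_t\leftarrow s),\qquad H_t(s,s')=\sum_{j>t}v_j(s)\,v_j(s').$$
Risks form a martingale ending in $\{0,1\}$, so $\sum_{j>t}v_j(s)=r_t(s)(1-r_t(s))$. Hence, if $s,s'$ have risks $p,q$,
$$H_t(s,s')\le p(1-p)\,q(1-q). \tag{2}$$

In any model, the risks in both worlds are martingales for the filtration generated by $F_1,F_2,\dots$. Orthogonality of increments and two applications of Cauchy–Schwarz give
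$$|\Gamma|\le\sum_{j=1}^n\sqrt{v_j(0)v_j(1)}\le\sqrt{nH_0(0,1)}.$$
It therefore suffices to find one model with $\operatorname{Cov}(Y_0,Y_1)\ge H_0(0,1)$. We use a coupling of the type introduced by Sarmanov (1966), and an induction with a concave function in the manner of Burkholder (1984).

**The model.** Fix a state $s$ of $M_{t-1}$, with risk $p$. The laws of $M_t$ under which $\Delta_t$ has mean zero form a polytope, whose vertices have at most two support points. Write $K_t(s,\cdot)$ as a mixture of these vertices, which we call *pieces*. For each piece put
$$h=\max\{1/2,\ \max|\Delta_t|\},$$
the inner maximum being over its support. Then $1/2\le h\le\max\{p,1-p\}$, so that
$$p(1-p)\le h(1-h). \tag{3}$$

Draw independent fair signs $\sigma_t=\pm1$. Given these, independently for each $t$ and $s$, select a piece according to its mixture weight. Draw $F_t(s)$ with density $1+\sigma_t\Delta_t/h$ relative to that piece. Averaging over $\sigma_t$ shows that this is a model for the process.

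Consider two copies of the chain that share the signs but are otherwise independent, even when they occupy the same state. Let $G_t(s,s')$ be the covariance of their outcomes when started from $s,s'$ at time $t$. The two worlds of our model move like these copies until they meet. After meeting they have equal outcomes, which maximises the probability that both outcomes are 1. Thus
$$\operatorname{Cov}(Y_0,Y_1)\ge G_0(0,1).$$
As a covariance of binary variables with means $p,q$, the function $G_t$ also satisfies
$$G_t(s,s')\le\min\{p(1-q),\ q(1-p)\}\le 1/4. \tag{4}$$

Part (i) now follows from the next lemma.

**Lemma 2.** *With $\psi(G)=G-2G^2$, we have $G_t\ge0$ and $H_t\le\psi(G_t)$ for all $t$.*

**Proof.** Both functions vanish at $t=n$, and we use backward induction. Fix a pair of states with risks $p,q$. Write $G,H$ for the values at this pair, and $G',H'$ for the values at the next pair.

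Select a piece for each copy, with constants $h,k$, and let $\xi$ be the product of the two risk increments. Let $\mathrm E$ denote expectation under the product of the two pieces, and let $\bar{\mathrm E}$ also average over their selection. Given the pieces, the next pair has density $1+\xi/(hk)$ relative to their product. Since $\mathrm E\xi=0$,
$$G=\bar{\mathrm E}\Big[\Big(1+\frac{\xi}{hk}\Big)(\xi+G')\Big]
=\bar{\mathrm E}G'+\bar{\mathrm E}\,\frac{\xi(\xi+G')}{hk},
\qquad H=\bar{\mathrm E}(\xi^2+H'). \tag{5}$$
The density and $G'$ are nonnegative, so $G\ge\bar{\mathrm E}[\xi^2/(hk)]\ge0$.

If $\psi(G)\ge p(1-p)q(1-q)$, we are done by (2). Otherwise $\omega=1-4G$ lies in $[0,1]$ and satisfies
$$\omega^2=1-8\psi(G)>1-8p(1-p)q(1-q). \tag{6}$$
We have the identity $\psi(G)-\psi(G')=\omega(G-G')+2(G'-G)^2$. By (5) and the induction hypothesis, it is enough to prove, for each pair of pieces, that
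$$\mu\,\mathrm E[\xi(\xi+G')]+2\,\mathrm E(G'-G)^2\ge \mathrm E\xi^2,\qquad\text{where }\mu=\frac{\omega}{hk}.$$
This is clear if $\mathrm E\xi^2=0$. Otherwise put $\beta=\mathrm E(\xi G')/\mathrm E\xi^2$. Cauchy–Schwarz gives $\mathrm E(G'-G)^2\ge\beta^2\,\mathrm E\xi^2$, so we need only show
$$\mu(1+\beta)+2\beta^2\ge1. \tag{7}$$

Put $g=\sqrt{hk}\in[1/2,1]$ and $u=(1-g)/g$. Note that $(1-h)(1-k)\le(1-g)^2$ and $\mu\le4$. By (3) and (6),
$$\mu^2\ge\frac{1-8g^2(1-g)^2}{g^4}=(1+u)^4-8u^2\ge(1+u)^2,$$
the last difference being $u(2-3u+4u^2+u^3)\ge0$. Thus $1+u\le\mu\le4$.

If $u\ge1/5$, then $\mu\in[6/5,4]$. Minimising over $\beta$ shows that the left side of (7) is at least $\mu-\mu^2/8$, which exceeds 1 on this interval.

If $u<1/5$, then $hk>25/36$, so $h,k>1/2$. Let the two pieces have risks $p_-<p_+$ and $q_-<q_+$, and put $R=p_+-p_-$ and $R'=q_+-q_-$. Then $R\ge h$ and $R'\ge k$. For two-point laws,
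$$\beta=\frac{G'_{++}+G'_{--}-G'_{+-}-G'_{-+}}{RR'}.$$
By (4),
$$G'_{+-}+G'_{-+}\le(1-p_+)q_-+p_-(1-q_+)\le(1-R)(1-R').$$
As $G'\ge0$, it follows that
$$\beta\ge-\frac{(1-h)(1-k)}{hk}\ge-u^2.$$
Hence $\mu(1+\beta)\ge(1+u)(1-u^2)\ge1$, which gives (7). ∎

### B.2 Attaining a given interval

We now prescribe $\varepsilon\le\varepsilon^*$ and $c\le c^*$ with $\varepsilon+c\ge0$. Either $c\le0$, or both $c$ and $\varepsilon$ are positive.

Exchanging the labels of $X$, or those of $Y$, leaves $\Gamma$ unchanged. We may therefore assume $a\le b\le1-a$. Then $\varepsilon^*=a(1-b)$, $c^*=ab$, and $\varepsilon^*/c^*\ge a/(1-a)$.

**One mediator.** Suppose $(1-a)\varepsilon\ge ac$. This covers $c\le0$, and also $c>0$ with $\varepsilon/c\ge\varepsilon^*/c^*$. Put
$$r=b+\varepsilon+c\in[b,1],\qquad f=(ab+\varepsilon)/r.$$
Our assumption gives $f\ge a$. Also $rf\le a$, and $f\le1$ because $c\ge-\varepsilon^*\ge-b(1-a)$.

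Give $M$ three states $0,*,1$, of risks $0,r,1$. World 1 takes $*$ with probability $b/r$, and otherwise takes 0. World 0 takes $*$ or 1 with total probability $f$, and otherwise takes 0. Since $rf\le a\le f$, we can divide $f$ so that the mean risk is $a$. In every model,
$$\Pr(Y_0=Y_1=1)=r\Pr(M^1=*,\ M^0\ne0).$$
By the Fréchet bounds, this ranges from $\max\{0,b+rf-r\}=ab-c$ to $\min\{b,rf\}=ab+\varepsilon$, as required.

The remaining case is covered by the following result. Since $c^2/\varepsilon=D$, it completes part (ii).

**Proposition 2.** *If $0<c\le c^*$ and $0<\varepsilon/c\le\varepsilon^*/c^*$, some separated chain of length at most $\lceil4c^2/\varepsilon\rceil+3$ gives the range $[-\varepsilon,c]$.*

Call $Y_0=0$ *success* in world 0, and $Y_1=1$ success in world 1. Then $\Gamma$ is the covariance of the two success indicators. An *$(x,y;e,d)$-design* is a separated chain with success probabilities $x,y$ in worlds 0 and 1, and with $\Gamma$ ranging over $[-e,d]$. We also require that world 1 moves deterministically at the penultimate step, and world 0 at the last step.

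**Lemma 3.** *For $z\in[1/2,1)$ and $m\ge1$ there is a $(z,z;e_m(z),z(1-z))$-design of length $m+2$, where*
$$0<e_m(z)=z^2-(2z^{1/m}-1)^m\le(1-z)^2/m.$$

**Proof.** Each world, on its own states, faces $m$ successive trials. It survives each with probability $w=z^{1/m}$, and succeeds if it survives them all. The last two steps copy the result.

The probability that both worlds survive a trial can be chosen freely in $[2w-1,w]$, separately for each trial. So the probability that both succeed ranges over $[(2w-1)^m,z]$.

Put $u=1/w-1$. Bernoulli's inequality gives $u\le(1-z)/(mz)$ and
$$e_m(z)=z^2\{1-(1-u^2)^m\}\le z^2mu^2\le(1-z)^2/m.\qquad∎$$

**Lemma 4.** *Suppose there is an $(x',y';e,d)$-design. Let $0<\lambda<1$, $\lambda x'\le x\le x'$ and $\lambda y'\le y\le y'$, with*
$$(x'-x)(y'-y)=(1-\lambda)^2e.$$
*Then there is an $(x,y;\ \lambda^2e,\ \lambda d+\lambda(1-\lambda)e)$-design that is one step longer.*

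**Proof.** At a new first step, each world enters the given design with probability $\lambda$, and otherwise waits. If world 0 waits, it succeeds with probability $x_0=(x-\lambda x')/(1-\lambda)$, drawn at the penultimate step. If world 1 waits, it succeeds with probability $y_0=(y-\lambda y')/(1-\lambda)$, drawn at the last step.

Given the first step, the two outcomes are independent unless both worlds enter. Let $\pi\le\lambda$ be the probability that both enter, and let $\Gamma'\in[-e,d]$ be the covariance within the given design. These can be chosen separately. Since $(x'-x_0)(y'-y_0)=e$,
$$\Gamma=(\pi-\lambda^2)e+\pi\Gamma'=-\lambda^2e+\pi(e+\Gamma').$$
The minimum occurs at $\Gamma'=-e$, and the maximum at $\pi=\lambda$, $\Gamma'=d$. ∎

**Proof of Proposition 2.** Put $x=1-a$ and $y=b$. Our normalisation gives $x\ge y$, $x\ge1/2$ and $c^*=y(1-x)$. Take $m=\lceil4c^2/\varepsilon\rceil$, and for $z\in[x,1]$ define
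$$\lambda(z)=\min\Big\{\frac yz,\ \frac{c}{z(1-z)}\Big\},\qquad\lambda(1)=y.$$
By the intermediate value theorem, some $z\in[x,1)$ satisfies
$$(z-x)(z-y)=(1-\lambda(z))^2e_m(z).$$
Indeed, the left side vanishes at $z=x$, while only the right side vanishes at $z=1$.

Write $\lambda=\lambda(z)$, and apply Lemma 4 to the design of Lemma 3. If $\lambda=1$, then $z=x=y$ and we use that design unchanged. We obtain an $(x,y;\varepsilon',c')$-design of length at most $m+3$, with
$$\varepsilon'=\lambda^2e_m(z)\le\frac{c^2}{z^2m}\le\varepsilon,\qquad c'=\lambda z(1-z)+\lambda(1-\lambda)e_m(z).$$
If $\lambda=c/(z(1-z))$, clearly $c'\ge c$. If $\lambda=y/z$, substitution gives $c'=y(1-x)\ge c$. Hence $\varepsilon'/c'\le\varepsilon/c$.

Next alter the first step. With probability $\theta$, each world settles its outcome immediately, with success probability $x$ or $y$ as appropriate. Otherwise it proceeds as before. Let the resulting range be $[-\varepsilon_\theta,c_\theta]$. Making the two worlds settle together shows that
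$$c_\theta\ge\theta c^*+(1-\theta)c'\ge c.$$
At $\theta=1$ the range is $[-\varepsilon^*,c^*]$. By Lemma 1, some $\theta$ therefore has $\varepsilon_\theta/c_\theta=\varepsilon/c$.

Finally put $\phi=c/c_\theta\le1$. At the last step, replace each success probability $r$ of world 1 by $\phi r+(1-\phi)y$. World 0 is deterministic at this step, so $\Gamma$ is multiplied by $\phi$ in every model. The range becomes $[-\varepsilon,c]$. ∎

### B.3 Sharpness of the constant

The upper bound in part (iii) is part (i). For the lower bound, put $x=1-a$, $y=b$, $m=n-4$ and $\lambda=\min\{x,y\}/2$. Consider the equations
$$(z-x_1)(z-y_1)=(1-\lambda)^2e_m(z),\qquad (x_1-x)(y_1-y)=(1-\lambda)^2\lambda^2e_m(z).$$
At $z=1$ they have the solution $(x_1,y_1)=(1,y)$. The Jacobian in $(x_1,y_1)$ there is diagonal, with nonzero entries $-(1-y)$ and $1-x$. So for $z<1$ close to 1 there is a nearby solution. Since $e_m(z)>0$, it has $x<x_1<z$ and $y<y_1<z$.

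Start with Lemma 3 and apply Lemma 4 twice, passing from $(z,z)$ to $(x_1,y_1)$ and then to $(x,y)$. The resulting chain has length $n$, with
$$\varepsilon=\lambda^4e_m(z),\qquad c\ge\lambda^2z(1-z).$$
Hence $c^2/\varepsilon\ge z^2m$. Let $z\to1$. ∎

## Appendix C: Proof of Theorem 2

Necessity follows from Lemma 1, since $\mathrm{PC}^\circ\in J$ by Proposition 1 and the simple bounds. We prove sufficiency.

### C.1 No evidence

For type B, apply Theorem 3(ii).

For type A, adding arrows from $X$ to all variables of a separated chain does not change its bounds. Appendix A gives the interval $[\kappa,\kappa]$. Otherwise $\varepsilon,c>0$, and Proposition 2 applies if $\varepsilon/c\le\varepsilon^*/c^*$. In a separated chain we can reverse the outcome in world 0 alone. This replaces $a$ by $1-a$ and exchanges $(\varepsilon,\varepsilon^*)$ with $(c,c^*)$, which covers the opposite inequality.

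For type C, use $X\to Y\leftarrow C$, and put $l=bL$ and $w=b(U-L)$. Let $C$ have five states. Four of them force $(Y_0,Y_1)$ to equal $(0,1)$, $(1,0)$, $(1,1)$ and $(0,0)$, with respective probabilities
$$l,\qquad l-b+a,\qquad b-l-w,\qquad 1-a-l-w.$$
These are nonnegative because $[L,U]\subseteq[s\mathrm{LB},s\mathrm{UB}]$. The fifth state has probability $2w$ and gives outcome probability $1/2$ in each world. The margins are $a,b$, and $\Pr(Y_0=0,Y_1=1)$ ranges over $[l,l+w]$.

### C.2 Positive evidence

For type A, add the arrow $X\to Y$ to Construction 1. That construction also works when $a\in\{0,1\}$ and $L=U=1-a$.

For type C, choose $z$ in the relative interior of $[L,U]$. Add a covariate that is a parent of both $M$ and $Y$. In a rare observed stratum, use Construction 1 with margins $(1-z,b)$. Use a second stratum to restore the overall margins $(a,b)$.

For type B, Construction 1 applies if $\kappa$ is in the relative interior. Otherwise $s\mathrm{LB}\le U\le\kappa$, with $U>s\mathrm{LB}$ if $L<U$. Put $t(z)=(\kappa-z)/(1-b)$, and note that
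$$1-t(z)-z=\frac{b}{1-b}\Big(z-1+\frac ab\Big).$$
We can therefore choose $z$ in the relative interior with $U\le1-t(z)$: take $z=U$ if $L=U$, and $z$ just below $U$ otherwise. Write $t=t(z)\in[0,1]$.

Let the first mediator always take a state $g$ of risk $b$ in world 1. In world 0, let it take $g$ with probability $t$, and otherwise a state $g'$. If $t=1$, then $U=0$ and $a=b$, and we are done.

If $t<1$, give $g'$ the risk $a'=1-z/(1-t)$, so that $tb+(1-t)a'=a$. Attach Construction 1 with margins $(a',b)$ and interval $[L/(1-t),\,U/(1-t)]$, letting $g'$ and $g$ play the parts of $X=0$ and $X=1$. The evidence is positive and is independent of the first step in world 0. If world 0 takes $g$, there is no causation. So PC is $1-t$ times its value in the attached chain, and its range is $[L,U]$. The length is 3.

### C.3 Any evidence

Only type B requires anything further. Add a first step at which world 0 always takes a state $g_0$. World 1 takes a different state $g_1$ with small probability, and we observe $g_1$. Otherwise world 1 takes states of risk 0 or 1, with overall mean $b$.

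From $g_0$ and $g_1$, attach the chain of §C.2 for margins $(a,a)$. For these margins $s\mathrm{LB}=0$ and $\kappa$ is unchanged. We thus obtain, with length at most 4, every subinterval of $[0,1]$ whose relative interior meets $[0,\kappa]$. When $a<b$ the record used is not positive, as claimed in §5. ∎
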